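\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\PP}{{\sf Pr}}
\newcommand{\EE}{{\sf E}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\bl}{\mathfrak b}
\newcommand{\cC}{\mathcal C}
\newcommand{\dto}{\stackrel{d}\to}

\title{Maximum number of extensions in the random graph:\\ arbitrary rooted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a rooted graph and consider the largest number of its extensions over all tuples of vertices of $G(n,p)$. For constant $p$, Vakhrushev and Zhukovskii found the limit distribution of this number for symmetric rooted graphs and asked what happens for the others. We prove a limit law for every rooted graph, jointly for the first $m$ maxima and with explicit scaling constants. The limit is described by a cascade of Poisson processes. We also prove a limit law for $p=Cn^{-\alpha}$ at every exponent for which a typical tuple has polynomially many extensions of each subgraph. In this sparse range the limit can be normal.
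\end{abstract}

\section{Introduction}

Suitably centred and scaled, the maximum degree of $G(n,p)$ has a Gumbel limit. This is a theorem of Ivchenko~\cite{Iv} and Bollob\'as~\cite{Bo}. The same law was later found for the maximum number of common neighbours of $k$ vertices~\cite{RZ}, of cliques at a vertex~\cite{IRZZ}, and of copies of a tree with one root~\cite{AGSW}.

Each of these quantities is a maximum of \emph{extension counts} in the sense of Spencer~\cite{Sp}. Let $H$ be a fixed graph with a set $R$ of $t\ge1$ roots, $v_H$ other vertices and $e_H$ edges. As usual, the roots are pairwise non-adjacent and none of them is isolated. For an injection $T:R\to[n]$, let $X(T)$ be the number of injections $V(H)\to[n]$ that agree with $T$ on $R$ and map edges of $H$ to edges of $G(n,p)$. (Counting up to automorphisms changes only a constant factor.) Let $X^{(1)}\ge X^{(2)}\ge\ldots$ be the values of $X(T)$ over all $T$, listed with multiplicity. Throughout,
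$$q=1-p,\qquad L=\ln n,\qquad \mu=\EE X(T)=(n-t)_{v_H}\,p^{e_H}.$$

The rooted graph is \emph{symmetric} if the non-empty sets $N_H(w)\cap R$, $w\notin R$, are pairwise equal or disjoint. These sets are its \emph{classes}.

\begin{theorem}[S. Vakhrushev, M. Zhukovskii~\cite{VZ}]\label{th:VZ}
Let $p$ be constant and $(R,H)$ symmetric. Let $k_1,k_2,\ldots$ be the distinct sizes of its classes, and let $g_{i,1}\ge g_{i,2}\ge\ldots$ be the numbers of common neighbours of the classes of size $k_i$. Then, for suitable $a_n,b_n$,
$$\frac{X^{(1)}-a_n}{b_n}\dto\sum_i\sqrt{\frac{1-p^{k_i}}{k_ip^{k_i}}}\sum_j g_{i,j}\eta_{i,j},$$
where $\eta_{i,1}>\eta_{i,2}>\ldots$ are the points of independent Poisson processes with intensity $e^{-x}dx$.
\end{theorem}

The general problem posed in~\cite{VZ} is the following.
\begin{center}
Does the rescaled $X^{(1)}$ converge for every rooted graph, and to what limit?
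\end{center}
It was left open there even for a rooted graph on four vertices (see Corollary~\ref{cor:four}). The same paper asks about the $m$-th maxima and about $p\to0$. We answer the questions for constant $p$ completely. For varying $p$ that is at least a polylogarithmic factor above the threshold for extensions, we find the limit outside finitely many windows of polylogarithmic width, and the order of the fluctuations everywhere. The statements need some notation.

\medskip\noindent\textbf{Patterns and weights.}
A \emph{pattern} over a set $V$ is a non-empty graph without isolated vertices in which some pairwise non-adjacent vertices carry distinct labels from $V$. Patterns are considered up to label-preserving isomorphism. A pattern $P$ has label set $\ell(P)$, $v_P$ unlabelled vertices, $e_P$ edges and $\aut P$ label-preserving automorphisms. An injection $T$ relabels $P$ into a pattern $TP$. We identify a non-empty set $B$ with the star whose centre is unlabelled and whose leaves are labelled by $B$. For constant $p$ only these stars are needed.

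A \emph{weight} is a non-zero, finitely supported function $c\ge0$ on the patterns over $R$ that have at least one label. Let $R_c$ be the set of labels that occur in its support. Norms and inner products are Euclidean.

\medskip\noindent\textbf{Cells.}
Put $h(A)=\sum_{\ell(P)\subseteq A}c_P^2$ and $A_0=\varnothing$. While $A_{j-1}\ne R_c$, let
$$\rho_j=\max_{A_{j-1}\subsetneq A\subseteq R_c}\frac{h(A)-h(A_{j-1})}{|A\setminus A_{j-1}|},$$
and let $A_j$ be the largest maximiser. This ends with $A_r=R_c$. Consider the hypergraph on $A_j\setminus A_{j-1}$ with edges $\ell(P)\setminus A_{j-1}$, where $c_P>0$, $\ell(P)\subseteq A_j$ and $\ell(P)\not\subseteq A_{j-1}$. Its connected components are the \emph{cells of level $j$}.

For such a cell $K$, put $s_K=\sqrt{\rho_j}$. Let $\theta^K$ be the restriction of $c/s_K$ to the patterns that give the edges of $K$. The labels of these patterns outside $K$ form the \emph{base} of $K$, a subset of $A_{j-1}$. For $I\subseteq K$, let $\theta^K_I$ be the restriction of $\theta^K$ to the patterns with $\ell(P)\cap K\subseteq I$. Call $I$ \emph{tight} if $\varnothing\ne I\subsetneq K$ and $\|\theta^K_I\|^2=|I|$.

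Let $Z^\perp$ be a standard Gaussian vector in the hyperplane orthogonal to $\theta^K$, and let
$$\gamma_K=\PP\big(\langle\theta_I^K,Z^\perp\rangle\le0\text{ for all tight }I\big).$$
This number is positive (Lemma~\ref{lm:cells}), and it equals $1$ if there are no tight sets. Let $\aut K$ count the permutations of $K$ that, extended by the identity on the base, preserve $\theta^K$. Finally, set
$$\nu_K=2|K|L-\tfrac12\ln(4\pi|K|L)+\ln\frac{\gamma_K}{\aut K},\qquad \nu_n(c)=\sum_Ks_K\nu_K,\qquad\kappa(c)=\sum_K|K|s_K.$$

\medskip\noindent\textbf{The cascade.}
An injection $T$ defined on a cell $K$ and on its base gives the \emph{block} $\bl_K(T)=(T(K),T\theta^K)$, where $T\theta^K$ takes the value $\theta^K_P$ at $TP$. The \emph{body} of this block is $T(K)$, and its \emph{base} is the image of the base of $K$. Two blocks, possibly coming from different cells, have the same \emph{type} if they have the same base and a bijection between their bodies carries one to the other.

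We build a deterministic family of blocks in $r$ rounds, starting from $V_0=\varnothing$. In round $j$, take every type $\tau$ whose base lies in $V_{j-1}$ and which was not taken before. For each $i\in\mathbb N$, create a block $(\tau,i)$ of this type whose body consists of new vertices. Let $V_j$ be the set of all vertices created so far. An injection $T:R_c\to V_r$ is \emph{admissible} if all its blocks $\bl_K(T)$ belong to this family.

Independently for each type $\tau$, let $\eta_{\tau,1}>\eta_{\tau,2}>\ldots$ be the points of a Poisson process with intensity $e^{-x}dx$. Give the block $(\tau,i)$ the \emph{height} $\eta_{\tau,i}$. The \emph{value} of an admissible $T$ is
$$\sum_K s_K\cdot\big(\text{height of }\bl_K(T)\big).$$
We show in Section~\ref{sc:joint} that the values can almost surely be listed as $\eta^{(1)}(c)\ge\eta^{(2)}(c)\ge\ldots$, and that these variables have no atoms. If $R_c\ne R$, every value is counted infinitely often, so that $\eta^{(i)}(c)=\eta^{(1)}(c)$.

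\begin{theorem}\label{th:main}
Let $(R,H)$ be any rooted graph and let $p\in(0,1)$ be constant. For $\varnothing\ne B\subseteq R$, let $d_B$ be the number of common neighbours of $B$ in $H$, and put $c_B=d_B(q/p)^{|B|/2}$. Set
$$b_n=\frac{\mu}{\sqrt{2n\ln n}},\qquad a_n=\mu+b_n\nu_n(c).$$
Then, for every fixed $m$,
$$\left(\frac{X^{(i)}-a_n}{b_n}\right)_{i\le m}\dto\big(\eta^{(i)}(c)\big)_{i\le m}.$$
\end{theorem}

Now let $p$ depend on $n$. Every non-empty set of edges of $H$ spans a pattern over $R$. Let $N_P$ be the number of sets that span $P$, and put
$$\Phi=\min_{N_P>0}n^{v_P}p^{e_P},\qquad w_P=\mu N_P\sqrt{\aut P}\,(q/p)^{e_P/2}n^{-v_P/2},$$
$$\sigma_0^2=\sum_{\ell(P)=\varnothing}w_P^2,\qquad\sigma_1^2=\sum_{\ell(P)\ne\varnothing}w_P^2,\qquad\sigma^2=\sigma_0^2+\sigma_1^2.$$
We will see that $\sigma^2\sim{\sf Var}\,X(T)$. Let $c^{(n)}$ be the weight given by $c^{(n)}_P=w_P/\sigma_1$ for $\ell(P)\neq\varnothing$.

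\begin{theorem}\label{th:sparse}
Let $(R,H)$ be any rooted graph and let $p=p(n)$ satisfy
\begin{equation}\label{eq:range}
q\Phi\ge(\ln n)^{6e_H+13}.
\end{equation}
Set $b_n=\sqrt{\sigma_0^2+\sigma_1^2/(2L)}$.
\begin{enumerate}
\item[(i)] There is a sequence $a_n=\mu+(1+o(1))\kappa(c^{(n)})\sigma_1\sqrt{2L}$ such that $(X^{(1)}-a_n)/b_n$ is tight and all its limit distributions are atomless.
\item[(ii)] Suppose that $\sigma_0/b_n\to\lambda$. Suppose also that $c^{(n)}=c+o(1/L)$ for a fixed weight $c$, or else that $t=1$ and $c$ is any weight of norm $1$. Set $a_n=\mu+\sigma_1\nu_n(c)/\sqrt{2L}$. Then, for every fixed $m$,
$$\left(\frac{X^{(i)}-a_n}{b_n}\right)_{i\le m}\dto\Big(\lambda\zeta+\sqrt{1-\lambda^2}\,\eta^{(i)}(c)\Big)_{i\le m},$$
where $\zeta$ is standard normal and independent of the cascade.
\end{enumerate}
\end{theorem}

The proof has two parts. We first replace the whole family $(X(T))$ by a Gaussian field. For this we use the orthogonal expansion of subgraph counts~\cite{Ja}, the smoothing and interpolation scheme of Chernozhukov, Chetverikov and Kato~\cite{CCK1}, and the Kim--Vu inequality~\cite{KV}. This avoids the multivariate local limit theorem that was anticipated in~\cite{VZ}.

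We then find the extremes of the Gaussian field. It is a relative of the nonhierarchical generalised random energy model of Bolthausen and Kistler~\cite{BK1,BK2}. The chain $(A_j)$ and the constants $\gamma_K$ come from their work; see~\cite{BoKu} for the hierarchical case. Their limit theorem does not apply here, for two reasons. It assumes irreducibility, which in our terms means one cell per level, with a base that meets the previous level. It also gives each coordinate its own index set, while our roots all range over $[n]$ and compete for the same vertices. The cascade above accounts for both effects.

\medskip

We turn to applications; the corollaries are proved in Section~\ref{sc:end}. In a symmetric rooted graph, a subset $I$ of a class with $g$ common neighbours has $h(I)=g^2(p^{-|I|}-1)$, which is strictly convex in $|I|$. So the cells are the classes, all bases are empty, and classes of equal size give the same type. This recovers Theorem~\ref{th:VZ}.

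Other rooted graphs give new limit variables. Take roots $u_1,u_2,u_3$ and let each of $u_1,u_2$ have two private neighbours and one neighbour shared with $u_3$. For $p=1/2$ the limit is
$$\max_{i<j}\big(3\eta_i+3\eta_j+\sqrt6\,\eta_{ij}\big),$$
where $(\eta_i)$ is a Poisson process with intensity $e^{-x}dx$ and the $\eta_{ij}$ are independent standard Gumbel variables. On the other hand, the Gumbel law persists well beyond a single class.

\begin{corol}\label{cor:gumbel}
If exactly one cell has an empty base, then $\eta^{(1)}(c)$ has a Gumbel distribution with scale $\sqrt{\rho_1}$.
\end{corol}

This covers the example left open in~\cite{VZ}, whose constants change form at $p=1/4$.

\begin{corol}\label{cor:four}
Let $H$ have roots $v_1,v_2$ and edges $v_1u_1,v_2u_1,v_2u_2,u_1u_2$. Let $p$ be constant and $z=q/p$. Then $(X^{(1)}-a_n)/b_n$ tends to a standard Gumbel variable, with the following constants. If $p\le1/4$, then
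$$b_n=\mu\sqrt{\frac{5z+z^2}{4nL}},\qquad a_n=\mu+b_n\big(4L-\tfrac12\ln(8\pi L)+\ln\gamma\big),$$
where $\gamma=1$ for $p<1/4$ and $\gamma=1/2$ for $p=1/4$. If $p>1/4$ and $\varrho=1/(2\sqrt p)$, then
$$b_n=\mu\sqrt{\frac{2z}{nL}},\qquad a_n=\mu+b_n\Big((1+\varrho)\big(2L-\tfrac12\ln(4\pi L)\big)+\ln\Gamma(1-\varrho)\Big).$$
\end{corol}

Let $\alpha_H=\min_{N_P>0}v_P/e_P$. If $p=n^{-\alpha}$ with $\alpha>\alpha_H$, then a given tuple whp has no extension.

\begin{corol}\label{cor:power}
There is a finite set $\mathcal A$ of rationals, depending only on $(R,H)$, with the following property. Assume \eqref{eq:range}, and assume that for each $\alpha\in\mathcal A$ the sequence $n^\alpha p/q$ is $\gg L^2$, or $\ll L^{-2}$, or equal to a positive constant plus $o(1/L)$. Then Theorem~\ref{th:sparse}(ii) applies, with $\lambda\in\{0,1\}$.

In particular, it applies to $p=Cn^{-\alpha}$ for all $C>0$ and $0<\alpha<\alpha_H$. In this case $\lambda=1$ exactly when the minimum of $v_P-\alpha e_P$ over the patterns with $N_P>0$ is attained by a pattern without labels.
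\end{corol}

For instance, if a single root is joined to a $K_5$ by a path with two edges and $4/9<\alpha<1/2$, then the limit is normal. Our last corollary answers, in the range \eqref{eq:range}, Problem~2 of \v Sileikis and Warnke~\cite{SW} and Problem~1 of Ara\'ujo, Griffiths, \v Sileikis and Warnke~\cite{AGSW}.

\begin{corol}\label{cor:lln}
Assume \eqref{eq:range}. There are positive constants $a'_n$ with $(X^{(1)}-\mu)/a'_n\to1$ in probability if and only if $\sigma_0=o(\sigma_1\sqrt L)$. One can then take $a'_n=\kappa(c^{(n)})\sigma_1\sqrt{2L}$. For $t=1$, one can take $a_n'=\sigma\sqrt{2L}$ if and only if $\sigma_0=o(\sigma_1)$.
\end{corol}

Section~\ref{sc:pre} collects the tools. Section~\ref{sc:joint} treats the Gaussian field, and Section~\ref{sc:proof} transfers the result to the random graph. Section~\ref{sc:further} lists what remains open. Two technical lemmas are proved in the Appendix.

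\section{Preliminaries}\label{sc:pre}

The letter $C$ denotes constants that do not depend on $n$. The following lemma is proved in Appendix~A.

\begin{lemma}\label{lm:cells}
The sets $A_j$ are well defined, and $\rho_1>\ldots>\rho_r>0$. For every cell $K$ and every $I\subseteq K$ we have $\|\theta_I^K\|^2\le|I|$, with equality for $I=K$. Moreover, $\gamma_K>0$.
\end{lemma}

We use the following published results.

\begin{theorem}[R. Arratia, L. Goldstein, L. Gordon~\cite{AGG}]\label{th:AGG}
Let $(E_i)$ be finitely many events. Suppose that each $E_i$ is independent of the family $(E_j)_{j\notin D_i}$, where $i\in D_i$. Then
$$\Big|\PP\Big(\bigcap_i\overline{E_i}\Big)-e^{-\sum_i\PP(E_i)}\Big|\le\sum_i\sum_{j\in D_i}\PP(E_i)\PP(E_j)+\sum_i\sum_{j\in D_i\setminus\{i\}}\PP(E_i\cap E_j).$$
\end{theorem}

\begin{theorem}[J. H. Kim, V. H. Vu~\cite{KV}]\label{th:KV}
Let $Q$ be a multilinear polynomial of degree at most $d$, with non-negative coefficients, in $N$ independent indicators. Let $E'$ be the largest expectation of a partial derivative of $Q$ of positive order, and let $E=\max(\EE Q,E')$. Then, for $y>1$,
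$$\PP\big(|Q-\EE Q|>C_d\sqrt{EE'}\,y^d\big)\le C_dN^{d-1}e^{-y}.$$
\end{theorem}

\begin{theorem}\label{th:gauss-tools}
\emph{(a) (Talagrand's inequality, see~\cite[Theorem~5.1]{Ch}.)} A Lipschitz function $g$ of independent standard normal variables satisfies, with an absolute constant $C$,
$${\sf Var}\,g\le C\sum_i\frac{\|\partial_ig\|_{2}^2}{1+\ln(\|\partial_ig\|_2/\|\partial_ig\|_1)}.$$
\emph{(b) (\cite[Theorem~3]{CCK2}.)} If $g$ is the maximum of finitely many jointly Gaussian standard normal variables, then $\PP(|g-x|\le\varepsilon)\le4\varepsilon(\EE g+1)$ for all $x$ and all $\varepsilon>0$.
\end{theorem}

\section{Joint distribution of maxima in the Gaussian model}\label{sc:joint}

Let $Z_P$ be independent standard normal variables indexed by the patterns over $[n]$. For a weight $c$ and an injection $T:R\to[n]$, put
$$G_c(T)=\sum_Pc_PZ_{TP}.$$
Let $G_c^{(1)}\ge G_c^{(2)}\ge\ldots$ be these numbers in decreasing order.

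\begin{theorem}\label{th:gauss}
For every fixed weight $c$, the variables $\eta^{(i)}(c)$ are well defined and atomless, and for every fixed $m$
$$\big(\sqrt{2L}\,G_c^{(i)}-\nu_n(c)\big)_{i\le m}\dto\big(\eta^{(i)}(c)\big)_{i\le m}.$$
\end{theorem}

Roots outside $R_c$ only repeat each value of $G_c$ at least $n-t$ times, so we may assume that $R_c=R$. Write $u=\sqrt{2L}$ and $Z(\vartheta)=u\sum_P\vartheta_PZ_P$. Thus $Z(\vartheta)$ is centred normal with variance $2L\|\vartheta\|^2$.

A block $\bl=(S,\vartheta)$ inherits from its cell the restrictions $\vartheta_I$ for $I\subseteq S$, the tight sets, and the numbers $\gamma(\bl)$, $\aut\bl$, $\nu(\bl)$. All of these are determined by the block itself. The \emph{height} of a block in $[n]$ is $\xi(\bl)=Z(\vartheta)-\nu(\bl)$. With $\xi_K(T)=\xi(\bl_K(T))$ we have
\begin{equation}\label{eq:split}
uG_c(T)-\nu_n(c)=\sum_Ks_K\xi_K(T).
\end{equation}

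\subsection{Regular blocks}

Fix $M>0$. A block $\bl=(S,\vartheta)$ in $[n]$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] $\xi(\bl)\ge-M$;
\item[(R2)] $|Z_P-u\vartheta_P|\le L^{1/4}$ for all $P$ in the support of $\vartheta$;
\item[(R3)] $Z(\vartheta_I)\le2L|I|-L^{1/4}$ for all tight $I$.
\end{enumerate}
The block \emph{overshoots} if $Z(\vartheta_I)>2L|I|$ for some tight $I$. There are finitely many blocks up to relabelling, so the estimates below are uniform over blocks.

\begin{lemma}\label{lm:one}
Let $\bl=(S,\vartheta)$ and $k=|S|$.
\begin{enumerate}
\item[(a)] The density of $\xi(\bl)$ at any $y$ is at most $Cn^{-k}e^{-y}$. For fixed $y\ge-M$, its density on the event that $\bl$ is regular is $(1+o(1))\aut(\bl)\,n^{-k}e^{-y}$. Hence $\bl$ is regular with probability $(1+o(1))\aut(\bl)\,n^{-k}e^M$.
\item[(b)] The probability that $\xi(\bl)\ge-M$, while $\bl$ neither is regular nor overshoots, is $o(n^{-k})$.
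\item[(c)] Let $\varnothing\ne I\subsetneq S$. The event that $\bl$ is regular is contained in an event of probability $o(n^{-|S\setminus I|})$ that depends only on the variables $Z_P$ with $\ell(P)\cap(S\setminus I)\ne\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\|\vartheta\|^2=k$, the density of $\xi(\bl)$ at $y$ equals
$$\frac{\aut\bl}{\gamma(\bl)}\,n^{-k}e^{-y}\exp\Big(-\frac{(\nu(\bl)+y-2kL)^2}{4kL}\Big).$$
The last factor is at most $1$, and it tends to $1$ for fixed $y$.

Given $\xi(\bl)=y$, the vector of the $Z_P$ on the support of $\vartheta$ equals $\big(u+O(\ln L/u)\big)\vartheta+Z^\perp$. So (R2) holds whp, and for tight $I$
$$Z(\vartheta_I)=2L|I|+u\langle\vartheta_I,Z^\perp\rangle+O(\ln L).$$
The normal variable $\langle\vartheta_I,Z^\perp\rangle$ is non-degenerate, because $\vartheta_I$ is not parallel to $\vartheta$. Therefore the conditional probabilities of being regular and of not overshooting both tend to $\gamma(\bl)$. A regular block does not overshoot, so dominated convergence gives (a) and (b).

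For (c), put $\Delta=k-\|\vartheta_I\|^2$. The variable $Z(\vartheta-\vartheta_I)$ depends only on the permitted $Z_P$. By Markov's inequality applied to its exponential,
$$\PP\big(Z(\vartheta-\vartheta_I)\ge2L\Delta+y\big)\le n^{-\Delta}e^{-y}\quad\text{for all real }y.$$
If $I$ is tight, then $\Delta=|S\setminus I|$, and (R1) and (R3) imply this event with $y=L^{1/4}/2$. If $I$ is not tight, then $\Delta>|S\setminus I|$, and (R2) implies it with $y=-CL^{3/4}$.
\end{proof}

\begin{lemma}\label{lm:void}
Let $W\subset[n]$ have fixed size, and let $\mathcal O$ be a set of types with bases in $W$. The probability that no regular block with type in $\mathcal O$ has its body disjoint from $W$ tends to $\exp(-|\mathcal O|e^M)$.
\end{lemma}

\begin{proof}
A type with bodies of size $k$ has $(n-|W|)_k/\aut$ such blocks. By Lemma~\ref{lm:one}(a), the expected number of regular ones, over all types in $\mathcal O$, tends to $|\mathcal O|e^M$. Blocks with disjoint bodies use disjoint sets of variables. We apply Theorem~\ref{th:AGG}, with two blocks being neighbours when their bodies meet. The first error term is $O(1/n)$.

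For the second error term, it suffices to show that distinct blocks $(S,\vartheta)$ and $(S',\vartheta')$ with $S\cap S'\ne\varnothing$ are both regular with probability $o(n^{-|S\cup S'|})$. If $S\ne S'$, say $S'\not\subseteq S$, apply Lemma~\ref{lm:one}(c) to the second block with $I=S\cap S'$. The resulting event is independent of the first block, and the bound follows.

Now let $S=S'$, so that $\vartheta_P\ne\vartheta'_P$ for some $P$. If both numbers are positive, (R2) cannot hold for both blocks when $n$ is large. Otherwise, say, $\vartheta_P=0<\vartheta'_P$. Then the event $Z_P\ge u\vartheta'_P-L^{1/4}$ has probability $o(1)$ and is independent of the first block.
\end{proof}

\subsection{Tuples near the maximum}

\begin{lemma}\label{lm:tight}
For every real $x$ there are numbers $\varepsilon_M$, tending to $0$ as $M\to\infty$, with the following property. With probability at least $1-\varepsilon_M-o(1)$, every $T$ with $\sum_Ks_K\xi_K(T)\ge x$ has only regular blocks.
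\end{lemma}

\begin{proof}
\emph{Step 1: an upper bound for perturbed sums.} Call a vector $(z_K)$ \emph{ordered} if its entries are positive and distinct, and $z_K>z_{K'}$ whenever $K$ has a smaller level than $K'$. We claim that $\max_T\sum z_K\xi_K(T)$ is then bounded above in probability.

Colour $[n]$ by the elements of $R$, uniformly at random and independently of the $Z_P$. Call $T$ \emph{colourful} if $T(v)$ has colour $v$ for each root $v$. A maximiser is colourful with probability $t^{-t}$. So it suffices to prove a tail bound for the maximum over colourful $T$ that is uniform over colourings. We may assume that all colours occur. For colourful $T$, the families of variables used by different cells are disjoint, and hence independent.

List the cells as $K_1,\ldots,K_N$ so that their entries satisfy $z_1>\ldots>z_N$. Then $\xi_{K_i}(T)$ depends only on the restriction $T_i$ of $T$ to $K_1\cup\ldots\cup K_i$. Put $Y_{N+1}=0$ and
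$$Y_i(T_{i-1})=\max_{T_i}\big(z_i\xi_{K_i}(T_i)+Y_{i+1}(T_i)\big),$$
where $T_i$ runs over the at most $n^{|K_i|}$ colourful extensions of $T_{i-1}$. The two summands are independent. By Lemma~\ref{lm:one}(a) and the union bound,
$$\PP(Y_i>z_iy)\le Ce^{-y}\max_{T_i}\EE\, e^{Y_{i+1}(T_i)/z_i}.$$
By downward induction, $\PP(Y_{i+1}>y)\le Ce^{-y/z_{i+1}}$. Since $z_{i+1}<z_i$, the expectation above is bounded, which completes the induction. The case $i=1$ is the claim.

\emph{Step 2: a lower bound for each height.} Fix a cell $K$ and a small $\varepsilon>0$. Let $z$ be obtained from the vector $(s_{K'})$ by subtracting $\varepsilon$ from its $K$-th entry. Since $\rho_1>\ldots>\rho_r>0$, the vector $z$ is the average of two ordered vectors. So $\max_T\sum z_{K'}\xi_{K'}(T)$ is bounded above in probability. If $\sum s_{K'}\xi_{K'}(T)\ge x$, then
$$\varepsilon\xi_K(T)\ge x-\max_{T'}\sum_{K'}z_{K'}\xi_{K'}(T').$$
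Hence, with probability at least $1-\varepsilon_M-o(1)$, all heights of all such $T$ are at least $-M$.

\emph{Step 3: regularity.} Fix $M$ and a cell $K$ of level $j$. For one injection, the blocks of different cells use different variables. By Lemma~\ref{lm:one}(a), the expected number of injections $A_{j-1}\to[n]$ with all heights at least $-M$ is therefore $O(1)$.

Fix one such injection. For a tight $I\subset K$, it has at most $n^{|I|}$ extensions to $A_{j-1}\cup I$. Each of them determines $\vartheta_I$, and $\PP(Z(\vartheta_I)>2L|I|)=O(n^{-|I|}L^{-1/2})$. Also, it has at most $n^{|K|}$ extensions to $A_{j-1}\cup K$, and each gives the event in Lemma~\ref{lm:one}(b) with probability $o(n^{-|K|})$. All these events are independent of the heights on $A_{j-1}$. By Markov's inequality, whp $\bl_K(T)$ is regular for every $T$ whose heights are all at least $-M$.
\end{proof}

\subsection{Convergence to the cascade}

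Go through the blocks of the cascade round by round. Keep a block if its height is at least $-M$ and its base is covered by the bodies of blocks already kept. This gives a random finite family $\cC_M$. An admissible map has all its heights at least $-M$ exactly when all its blocks lie in $\cC_M$.

Let $\cC$ be a possible value of $\cC_M$. Let $W$ be the union of its bodies, and let $\mathcal O$ be the finite set of types with base in $W\cap V_{r-1}$. The joint density of $\cC_M$ and its heights is
\begin{equation}\label{eq:density}
f(\cC,y)=\exp(-|\mathcal O|e^M)\prod_{\bl\in\cC}e^{-y_\bl},
\end{equation}
on the set where all $y_\bl\ge-M$ and the heights of the blocks $(\tau,i)$ of each type decrease in $i$.

Call $D\subseteq W$ \emph{closed} if, whenever $D$ meets the body of a block of $\cC$, it contains both the body and the base of that block. For an injection $\iota:W\to[n]$, call the pair $(\cC,\iota)$ \emph{realised} if
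\begin{enumerate}
\item[(C1)] the blocks of $\iota\cC$ are regular, and the heights of the blocks $\iota(\tau,i)$ of each type decrease in $i$;
\item[(C2)] for every closed $D\subseteq W\cap V_{r-1}$, every regular block whose base lies in $\iota D$ and whose body avoids $\iota D$ belongs to $\iota\cC$.
\end{enumerate}

\begin{lemma}\label{lm:realised}
Fix $\cC$ and $y$ as in \eqref{eq:density}. For every $\iota$, the density of the heights of $\iota\cC$ at $y$, on the event that $(\cC,\iota)$ is realised, equals
$$(1+o(1))\,n^{-|W|}f(\cC,y)\prod_{\bl\in\cC}\aut\bl.$$
\end{lemma}

\begin{proof}
Identify $W$ with $\iota W$, and write $\cC=\{(S_i,\vartheta^i)\}$. For $P$ in the support of $\vartheta^i$, the labels of $P$ from the latest round lie in $S_i$. So these supports are disjoint, and the blocks of $\cC$ are independent. By Lemma~\ref{lm:one}(a), the density on the event (C1) is $(1+o(1))n^{-|W|}\prod_\bl\aut(\bl)e^{-y_\bl}$.

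Condition on any values of the variables in these supports that give (C1) and the heights $y$. We show that (C2) then has probability $\exp(-|\mathcal O|e^M)+o(1)$, uniformly in the conditioning. A block $\bl=(S,\vartheta)$ that could violate (C2) has its type in $\mathcal O$. There are three cases.

\emph{The body $S$ avoids $W$.} These blocks are independent of the conditioning. Taking $D=W\cap V_{r-1}$ shows that (C2) forbids all regular ones. By Lemma~\ref{lm:void}, none is regular with probability $\exp(-|\mathcal O|e^M)+o(1)$.

\emph{The body $S$ meets both $W$ and its complement.} There are $O(n^k)$ such blocks with $|S\setminus W|=k$. By Lemma~\ref{lm:one}(c) with $I=S\cap W$, each is regular with conditional probability $o(n^{-k})$. So whp none is regular.

\emph{The body $S$ lies in $W$.} There are $O(1)$ such blocks. If the support of $\vartheta$ contains a pattern on which we did not condition, then (R2) has probability $o(1)$. So suppose that it does not, that $\bl$ is regular, and that a closed set $D$ contains the base of $\bl$ and avoids $S$. We show that $\bl\in\cC$ when $n$ is large.

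Each $P$ in the support of $\vartheta$ lies in the support of some $\vartheta^i$, and (R2) forces $\vartheta_P=\vartheta^i_P$. Since $P$ has a label in $S$, we have $\ell(P)\not\subseteq D$. As $D$ is closed, it follows that $S_i\cap D=\varnothing$. Since $\ell(P)\subseteq S\cup D$, we get $\ell(P)\cap S_i\subseteq I_i:=S\cap S_i$. Thus $\vartheta\le\sum_i\vartheta^i_{I_i}$ coordinatewise, and Lemma~\ref{lm:cells} gives
$$|S|=\|\vartheta\|^2\le\sum_i\|\vartheta^i_{I_i}\|^2\le\sum_i|I_i|=|S|.$$
Hence $\vartheta=\sum_i\vartheta^i_{I_i}$, and each $I_i$ is empty, tight, or equal to $S_i$. In particular,
$$Z(\vartheta)-2L|S|=\sum_i\big(Z(\vartheta^i_{I_i})-2L|I_i|\big).$$
By (R1), the left side is at least $-\frac12\ln L-O(1)$. On the right, a tight $I_i$ contributes at most $-L^{1/4}$ by (R3), and $I_i=S_i$ contributes $-\frac12\ln L+O(1)$. So exactly one $I_i$ is non-empty, and it equals $S_i$. This means that $\bl=(S_i,\vartheta^i)$.
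\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
Any two realised pairs have the same image $\iota\cC$. Indeed, suppose that their images agree in all rounds before $j$, and let $D$ be the union of the bodies from those rounds. A block of round $j$ in one image is regular, has its base in $D$, and has its body outside $D$. By (C2) it lies in the other image, necessarily in round $j$.

Given this common image, a realised pair is specified round by round. The identifications made in earlier rounds determine the type $\tau$ of each new block. The order of the heights, which are almost surely distinct, determines its index $i$. Its body can then be identified with that of $(\tau,i)$ in $\aut\bl$ ways. So, if any pair is realised, exactly $\prod_{\bl\in\cC}\aut\bl$ pairs are. Choose one of them uniformly at random.

There are $(n)_{|W|}$ injections $\iota$. By Lemma~\ref{lm:realised}, the joint density of the chosen family $\cC$ and its heights tends pointwise to $f$. These densities have total mass at most $1$, and $f$ has total mass $1$. By Scheff\'e's lemma, whp some pair is realised, and the chosen family with its heights converges to $\cC_M$ with its heights in total variation.

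Suppose that $(\cC,\iota)$ is realised. Then the injections $T:R\to[n]$ with only regular blocks are exactly the maps $\iota T'$, where $T'$ is admissible and has all its blocks in $\cC$. One direction is (C1). For the other, assume inductively that $T(A_{j-1})=\iota D$ for a closed $D\subseteq V_{j-1}$. The blocks of $T$ of level $j$ have their bases in $\iota D$ and their bodies outside it. By (C2) they lie in $\iota\cC$, and so $T(A_j)$ is the image of a closed subset of $V_j$.

Fix a real $x$. Let $\Pi_n$ be the multiset of those values \eqref{eq:split} that are at least $x$, and let $\Pi_{n,M}$ be its part coming from maps with only regular blocks. Let $\Pi$ be the multiset of the values of admissible maps that are at least $x$, and let $\Pi_M$ be its part coming from $\cC_M$. We have shown that $\Pi_{n,M}\to\Pi_M$ in total variation. By Lemma~\ref{lm:tight}, $\PP(\Pi_{n,M}\ne\Pi_n)\le\varepsilon_M+o(1)$. Since $\Pi_{n,M'}\subseteq\Pi_n$, for all $M'$ and $N$ we get
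$$\PP(|\Pi_{M'}|>N)\le\PP(|\Pi_M|>N)+\varepsilon_M.$$
The multisets $\Pi_{M'}$ increase to $\Pi$. Letting $M'$, $N$ and $M$ tend to infinity, in this order, shows that $\Pi$ is almost surely finite. Therefore $\PP(\Pi_M\ne\Pi)\to0$ as $M\to\infty$, and $\Pi_n\to\Pi$ in total variation.

There are infinitely many admissible maps, since their blocks can be chosen greedily level by level. Hence the $\eta^{(i)}(c)$ are well defined, and $\PP(|\Pi|\ge m)\to1$ as $x\to-\infty$. This proves the convergence. Finally, there are countably many admissible maps and each has an atomless value, so the $\eta^{(i)}(c)$ are atomless.
\end{proof}

\section{Proof of the main results}\label{sc:proof}

Throughout this section we assume \eqref{eq:range}. Define the Gaussian field
\begin{equation}\label{eq:star}
X_*(T)=\mu+\sum_Pw_PZ_{TP}=\mu+\sigma_0\zeta+\sigma_1G_{c^{(n)}}(T).
\end{equation}
Here the standard normal variable $\zeta$ collects the patterns without labels, so it is independent of $G_{c^{(n)}}$.

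\begin{theorem}\label{th:univ}
Fix $m$ and a function $\psi:\mathbb R^m\to\mathbb R$ that is bounded together with its continuous derivatives of order at most three. For all sequences $a_n$ and $b_n\ge\sigma/\sqrt{2L}$,
$$\EE\,\psi\bigg(\Big(\frac{X^{(i)}-a_n}{b_n}\Big)_{i\le m}\bigg)-\EE\,\psi\bigg(\Big(\frac{X_*^{(i)}-a_n}{b_n}\Big)_{i\le m}\bigg)\to0.$$
\end{theorem}

Put $Y_T=(X(T)-\mu)/\sigma$ and $Y_T^*=(X_*(T)-\mu)/\sigma$, and take these two fields to be independent. Let $\Sigma$ be the covariance matrix of $Y^*$.

\subsection{Covariances}

For a pair $f\subset[n]$, let $x_f$ be its edge indicator and let $\chi_f=(x_f-p)/\sqrt{pq}$. The products $\chi_E=\prod_{f\in E}\chi_f$ form an orthonormal basis.

\begin{lemma}\label{lm:cov}
Uniformly in $T$ and $T'$, we have $\EE Y_TY_{T'}=\Sigma_{TT'}+O(n^{-1/2})$. Moreover, $\sigma^2\ge q\mu^2/(C\Phi)$.
\end{lemma}

\begin{proof}
Let $\mathcal E(T,P)$ be the family of edge sets that form a copy of $TP$ whose unlabelled vertices lie outside $T(R)$. It has $(n-t)_{v_P}/\aut P$ members. Substituting $x_f=p(1+\sqrt{q/p}\,\chi_f)$ into $X(T)$ and expanding gives
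$$X(T)-\mu=\sum_Pw_P\sqrt{\frac{n^{v_P}}{(n-t)_{v_P}}}\;\tilde Z_{T,P},\qquad\tilde Z_{T,P}=|\mathcal E(T,P)|^{-1/2}\sum_{E\in\mathcal E(T,P)}\chi_E.$$
For $\mathcal E=\mathcal E(T,P)$ and $\mathcal E'=\mathcal E(T',P')$ we have $\EE\tilde Z_{T,P}\tilde Z_{T',P'}=|\mathcal E\cap\mathcal E'|/\sqrt{|\mathcal E||\mathcal E'|}$. If $TP=T'P'$, this is $1-O(1/n)$.

If $TP\ne T'P'$, then a common member of the two families has, in at least one of its two descriptions, an unlabelled vertex in $T(R)\cup T'(R)$. So $|\mathcal E\cap\mathcal E'|\le C\max(|\mathcal E|,|\mathcal E'|)/n$. Together with $|\mathcal E\cap\mathcal E'|\le\min(|\mathcal E|,|\mathcal E'|)$, this bounds the covariance by $Cn^{-1/2}$. The first assertion follows.

For $p\le1/2$, the second assertion follows by taking the pattern that attains $\Phi$. For $p>1/2$, we have $\Phi\ge n/C$, since every $v_P$ is at least $1$. A single edge at a root then gives $\sigma^2\ge q\mu^2/n$.
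\end{proof}

For a function $g$ of the graph, let $\nabla_fg=g|_{x_f=1}-g|_{x_f=0}$. Define a linear operator $\tilde\nabla_f$ by $\tilde\nabla_f\chi_E=\nabla_f\chi_E/|E|$ and $\tilde\nabla_f1=0$. Checking on the basis gives the standard identity (cf.~\cite{NPR})
\begin{equation}\label{eq:ibp}
{\sf Cov}(g,g')=pq\sum_f\EE\big[\tilde\nabla_fg\,\nabla_fg'\big].
\end{equation}
Put
$$Q_2(T,T')=pq\sum_f\tilde\nabla_fY_T\,\nabla_fY_{T'},\qquad Q_3(T,T',T'')=pq\sum_f\tilde\nabla_fY_T\,\nabla_fY_{T'}\,\nabla_fY_{T''}.$$
By \eqref{eq:ibp}, $\EE Q_2(T,T')=\EE Y_TY_{T'}$. The next lemma is proved in Appendix~B.

\begin{lemma}\label{lm:conc}
The variables $\nabla_fY_T$ and $\tilde\nabla_fY_T$ always lie in $[0,Cn^{v_H}]$. For every fixed $a$ there is $C$ such that, with $\delta=CL^{3e_H}(q\Phi)^{-1/2}$, the following holds with probability at least $1-n^{-a}$: for all $f,T,T',T''$,
$$\nabla_fY_T\le\delta,\qquad|Q_2(T,T')-\EE Q_2(T,T')|\le\delta,\qquad Q_3(T,T',T'')\le\delta.$$
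\end{lemma}

\subsection{Gaussian approximation}

\begin{proof}[Proof of Theorem~\ref{th:univ}]
Put $\beta=L^2$. For a vector $y=(y_T)$ and $i\le m$, let
$$\Lambda_i(y)=\frac1\beta\ln\sum_{|\mathcal S|=i}\exp\Big(\beta\sum_{T\in\mathcal S}y_T\Big),\qquad\Lambda_0=0,$$
where $\mathcal S$ runs over the $i$-sets of injections $R\to[n]$. This differs from the sum of the $i$ largest coordinates of $y$ by at most $itL/\beta=O(1/L)$. Define
$$\Psi(y)=\psi\bigg(\Big(\frac{\mu+\sigma(\Lambda_i(y)-\Lambda_{i-1}(y))-a_n}{b_n}\Big)_{i\le m}\bigg).$$
Since $\sigma/b_n\le\sqrt{2L}$, it suffices to prove that $\EE\Psi(Y)-\EE\Psi(Y^*)\to0$.

Let $\pi_{i,y}$ be the distribution on $i$-sets $\mathcal S$ that is proportional to the summands in $\Lambda_i(y)$. The derivative $\partial_{T_1\ldots T_k}\Lambda_i$ equals $\beta^{k-1}$ times the joint cumulant, under $\pi_{i,y}$, of the indicators of the events $T_j\in\mathcal S$. By the chain rule and $\sigma/b_n\le\beta$, for $k\le3$ we get $|\partial_{T_1\ldots T_k}\Psi(y)|\le C\beta^k\Theta_{T_1\ldots T_k}(y)$, where
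$$\Theta_{T_1\ldots T_k}(y)=\sum_{\mathcal J}\prod_{J\in\mathcal J}\sum_{i\le m}\pi_{i,y}(T_j\in\mathcal S\text{ for all }j\in J)$$
and $\mathcal J$ runs over the partitions of $[k]$. These majorants satisfy
\begin{equation}\label{eq:theta}
\sum_{T_1,\ldots,T_k}\Theta_{T_1\ldots T_k}(y)\le C,\qquad\Theta_{T_1\ldots T_k}(y')\le C\,\Theta_{T_1\ldots T_k}(y)\ \text{ if }\|y-y'\|_\infty\le1/\beta.
\end{equation}

For $0<s<1$, let $Y^s=\sqrt s\,Y+\sqrt{1-s}\,Y^*$. Apply \eqref{eq:ibp} to $Y$ and Gaussian integration by parts to $Y^*$. This gives
\begin{equation}\label{eq:interp}
2\frac d{ds}\EE\Psi(Y^s)=\EE\bigg[\frac{pq}{\sqrt s}\sum_{T,f}\tilde\nabla_fY_T\,\nabla_f\partial_T\Psi(Y^s)-\sum_{T,T'}\Sigma_{TT'}\partial_{TT'}\Psi(Y^s)\bigg].
\end{equation}
Switching $x_f$ moves $Y^s$ by $\pm\sqrt s\,\nabla_fY$. So the expression in brackets is always at most $n^C$ in absolute value, uniformly in $s$. We may therefore restrict to the event of Lemma~\ref{lm:conc}, with $a$ large, at a cost of $o(1)$.

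By \eqref{eq:range}, $\beta^3\delta=O(L^{-1/2})$, and in particular $\delta\le1/\beta$. Taylor's formula and \eqref{eq:theta} give
$$\nabla_f\partial_T\Psi(Y^s)=\sqrt s\sum_{T'}\partial_{TT'}\Psi(Y^s)\nabla_fY_{T'}+O\Big(s\beta^3\sum_{T',T''}\Theta_{TT'T''}(Y^s)\nabla_fY_{T'}\nabla_fY_{T''}\Big).$$
Hence the expression in brackets in \eqref{eq:interp} equals
$$\sum_{T,T'}\partial_{TT'}\Psi(Y^s)\big(Q_2(T,T')-\Sigma_{TT'}\big)+O\big(\beta^3\max Q_3\big).$$
By \eqref{eq:theta} and Lemmas~\ref{lm:cov} and~\ref{lm:conc}, this is $O(\beta^2(\delta+n^{-1/2})+\beta^3\delta)=o(1)$. Integrating over $s$ completes the proof.
\end{proof}

\subsection{Completing the proofs}\label{sc:end}

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
Since $b_n\ge\sigma/\sqrt{2L}$, Theorem~\ref{th:univ} allows us to replace $X$ by $X_*$. For each pattern $P$ we have $\EE\max_T|Z_{TP}|\le C\sqrt L$. So, for weights supported on the patterns of $H$,
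\begin{equation}\label{eq:lip}
\EE\max_T|G_c(T)-G_{c'}(T)|\le C\sqrt L\,\|c-c'\|.
\end{equation}

(ii) If $c^{(n)}=c+o(1/L)$, then by \eqref{eq:lip} replacing $c^{(n)}$ by $c$ changes the order statistics of $G$ by $o(L^{-1/2})$ in probability. If $t=1$, then for every weight of norm $1$ the field $G$ consists of $n$ independent standard normal variables, so we may again replace $c^{(n)}$ by $c$. Now apply Theorem~\ref{th:gauss} to \eqref{eq:star}.

(i) Let $\|c\|=1$ and $g=G_c^{(1)}$. The gradient of $g$ is almost surely $Tc$ for a maximiser $T$. It has norm $1$, and its support involves at most $t$ labels. By symmetry, each partial derivative is non-zero with probability at most $t/n$. The Cauchy--Schwarz inequality then gives $\|\partial_Pg\|_1\le\sqrt{t/n}\,\|\partial_Pg\|_2$.

By Theorem~\ref{th:gauss-tools}, the variable $\Xi=\sqrt{2L}\,(g-\EE g)$ satisfies ${\sf Var}\,\Xi\le C$ and $\PP(|\Xi-x|\le\varepsilon)\le C\varepsilon$, uniformly in $c$ and $x$. Take $c=c^{(n)}$, $a_n=\mu+\sigma_1\EE g$ and $\lambda_n=\sigma_0/b_n$. Then
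$$(X_*^{(1)}-a_n)/b_n=\lambda_n\zeta+\sqrt{1-\lambda_n^2}\;\Xi,$$
with independent summands. This sequence is tight, and its limit distributions are atomless.

It remains to estimate $\EE g$. For fixed $c$, Theorem~\ref{th:gauss} and the variance bound give $\EE G_c^{(1)}/\sqrt{2L}\to\kappa(c)$. By \eqref{eq:lip}, these functions of $c$ have a common Lipschitz constant. So the convergence is uniform on the compact set of weights of norm $1$ supported on the patterns of $H$. On this set $1\le\kappa(c)\le\sqrt t$, because $\sum_K|K|s_K^2=1$. Hence $\EE g=(1+o(1))\kappa(c^{(n)})\sqrt{2L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For constant $p$ we have $\Phi\ge n/C$, so \eqref{eq:range} holds. The patterns with $v_P=1$ are the stars $B$, and $w_B=\mu n^{-1/2}c_B$. All other patterns have $w_P=O(\mu/n)$. Thus Theorem~\ref{th:sparse}(ii) applies with $\lambda=0$ and the weight $c/\|c\|$, and $\sigma_1=\mu n^{-1/2}\|c\|(1+O(1/n))$. It remains to note that $\nu_n(c)$ and $\eta^{(i)}(c)$ are homogeneous of degree one in $c$.
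\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gumbel}]
All cells of level $1$ have empty bases, so the cell in question is $A_1$. Put $s=\sqrt{\rho_1}$. An admissible map uses exactly one block $(\tau,i)$ of round $1$, and its other blocks are built over this block alone. Let $Y_i$ be the supremum of their contribution to the value. Different $i$ involve disjoint sets of types, so the $Y_i$ are independent, identically distributed, and independent of $(\eta_{\tau,i})_i$. By the marking theorem for Poisson processes,
$$\PP\big(\eta^{(1)}(c)\le x\big)=\exp\big(-e^{-x/s}\,\EE e^{Y_1/s}\big).$$
The expectation is finite because $\eta^{(1)}(c)$ is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Here $h(\{v_1\})=z$, $h(\{v_2\})=4z$ and $h(R)=5z+z^2$. For $p\le1/4$, that is, $z\ge3$, the only cell is $R$. It has a tight set, namely $\{v_2\}$, only when $z=3$. For $p>1/4$, the cells are $\{v_2\}$ and $\{v_1\}$, with $s_K$ equal to $s=2\sqrt z$ and to $\sqrt{z+z^2}=\varrho s$, respectively. In the previous proof, $Y_1/s$ is then $\varrho$ times a standard Gumbel variable, so $\EE e^{Y_1/s}=\Gamma(1-\varrho)$. Now apply Theorem~\ref{th:main}.
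\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Let $\mathcal A$ consist of the numbers $(v_P-v_{P'})/(e_P-e_{P'})$, where $P,P'$ are patterns of $H$ with $e_P\ne e_{P'}$. For such a pair, $w_{P'}^2/w_P^2$ is a constant times $(n^\alpha p/q)^{e_P-e_{P'}}$ with the corresponding $\alpha\in\mathcal A$. If $e_P=e_{P'}$, it is a constant times an integer power of $n$. So every ratio $w_{P'}/w_P$ is $\gg L$, or $o(1/L)$, or a positive constant plus $o(1/L)$. It follows that $c^{(n)}=c+o(1/L)$ for some $c$. Moreover, $\lambda=1$ if a pattern without labels has the largest order of $w_P$, and $\lambda=0$ otherwise. For $p=Cn^{-\alpha}$, the order of $w_P^2/\mu^2$ is $n^{\alpha e_P-v_P}$, and \eqref{eq:range} holds when $0<\alpha<\alpha_H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lln}]
Take $a_n$ and $b_n$ from Theorem~\ref{th:sparse}(i). The limit distributions of $(X^{(1)}-a_n)/b_n$ are atomless. So a suitable $a'_n$ exists exactly when $b_n=o(a_n-\mu)$, and then $a_n'\sim a_n-\mu$. This condition is equivalent to $\sigma_0=o(\sigma_1\sqrt L)$. For $t=1$ we have $\kappa(c^{(n)})=1$, so $(X^{(1)}-\mu)/(\sigma\sqrt{2L})-\sigma_1/\sigma\to0$ in probability.
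\end{proof}

\section{Further questions}\label{sc:further}

For $t\ge2$, we have not identified the limit distributions inside the finitely many windows that Corollary~\ref{cor:power} excludes. One of them contains the sequences $p\to0$ with $p\ge(\ln n)^{-2}$. There we prove only Theorem~\ref{th:sparse}(i) and the reduction to a Gaussian field in Theorem~\ref{th:univ}. We expect further laws to appear. Heiny, Jiang, Pham and Qi~\cite{HJPQ} studied the Gaussian field with two interchangeable roots and weights that depend on $n$. They found a Poisson process perturbed by normal noise when the weight of the pair is of order $L^{-1/2}$.

We have not optimised the exponent in \eqref{eq:range}. It would be interesting to know the smallest power of $\ln n$ for which Theorem~\ref{th:univ} holds, and whether Corollary~\ref{cor:gumbel} has a converse.

\section*{Appendix}

\subsection*{A. Proof of Lemma~\ref{lm:cells}}

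The function $h$ is supermodular. Hence so is $h(A)-h(A_{j-1})-\rho_j|A\setminus A_{j-1}|$, which is non-positive for $A\supseteq A_{j-1}$. The sets on which it vanishes are therefore closed under unions, and $A_j$ is well defined. If $\rho_{j+1}\ge\rho_j$, then $A_{j+1}$ would be a larger maximiser at step $j$, so $\rho_{j+1}<\rho_j$. Also $\rho_j>0$, because $h(R_c)>h(A_{j-1})$.

For a subset $I$ of a cell $K$ of level $j$,
$$\rho_j\|\theta_I^K\|^2=h(A_{j-1}\cup I)-h(A_{j-1})\le\rho_j|I|.$$
Summing the cases $I=K$ over all cells of level $j$ gives an equality. So each of them is an equality.

Finally, write $\theta=\theta^K$. For $v\in K$, let $n_v$ be the number of patterns in the support of $\theta$ that carry the label $v$. Define a vector $y$ on this support by
$$\theta_Py_P=\sum_{v\in\ell(P)\cap K}\frac1{n_v}-\theta_P^2.$$
Then $\langle\theta,y\rangle=|K|-|K|=0$. If $I$ is tight, then by connectivity some pattern has labels in both $I$ and $K\setminus I$. So $\langle\theta_I,y\rangle<|I|-\|\theta_I\|^2=0$. The cone in the definition of $\gamma_K$ thus has non-empty interior in the hyperplane, and $\gamma_K>0$. \qed

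\subsection*{B. Proof of Lemma~\ref{lm:conc}}

Let $\mathcal F(T)$ be the list of the edge sets $\phi(E(H))$, one for each injection $\phi:V(H)\to[n]$ that extends $T$. For every set $J$ of at most $6e_H$ pairs,
\begin{equation}\label{eq:overlap}
\sum_{F\in\mathcal F(T):\,F\cap J\ne\varnothing}p^{|F\setminus J|}\le C\mu/\Phi.
\end{equation}
Indeed, if the edges of $H$ that are mapped into $J$ span the pattern $P$, then there are at most $Cn^{v_H-v_P}$ choices of $\phi$, and each contributes $p^{e_H-e_P}$.

Replacing each $x_{f'}$ by $sx_{f'}+(1-s)p$ multiplies $\chi_E$ by $s^{|E|}$. Therefore
$$\nabla_fX(T)=\sum_{F\ni f}\ \prod_{f'\in F-f}x_{f'},\qquad\tilde\nabla_fX(T)=\sum_{F\ni f}\int_0^1\prod_{f'\in F-f}\big(sx_{f'}+(1-s)p\big)\,ds,$$
where $F$ runs over $\mathcal F(T)$. Both quantities lie in $[0,n^{v_H}]$. Since $\mu\ge\Phi/C$, Lemma~\ref{lm:cov} gives $\sigma\ge1/C$. This proves the first assertion.

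We apply Theorem~\ref{th:KV} with $y$ equal to a large multiple of $L$, which allows a union bound over all $f$ and all root tuples. By \eqref{eq:overlap}, the polynomial $\nabla_fX(T)$ and all its derivatives have expectation at most $C\mu/\Phi$. So, with the required probability,
$$\nabla_fY_T\le\frac{CL^{e_H}\mu}{\Phi\sigma}\le\delta.$$

Now let $k\in\{2,3\}$. After reducing by $x_f^2=x_f$, the polynomial $\sigma^kQ_k(T_1,\ldots,T_k)$ is multilinear, has degree at most $3e_H$, and has non-negative coefficients. Its terms are indexed by a pair $f$, sets $F_i\in\mathcal F(T_i)$ that contain $f$, and a subset $F'\subseteq F_1-f$. Such a term is the product of the variables in $(F'\cup F_2\cup\ldots\cup F_k)-f$, with a coefficient at most $qp^{|F_1\setminus F'|}$.

The derivative of this term with respect to a set $A$ of variables vanishes unless $A\subseteq F_1\cup\ldots\cup F_k$. In that case its expectation is at most $qp^{|(F_1\cup\ldots\cup F_k)\setminus A|}$. We sum this bound over the sets $F_i$ one at a time. If $A=\varnothing$, the first set contributes $\mu$. Each later set meets an earlier one, and so contributes at most $C\mu/\Phi$ by \eqref{eq:overlap}. If $A\ne\varnothing$, we start with a set that meets $A$, and then \eqref{eq:overlap} applies to the first set as well. Thus, in the notation of Theorem~\ref{th:KV},
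$$E\le Cq\mu^k\Phi^{1-k},\qquad E'\le Cq\mu^k\Phi^{-k}.$$
Dividing by $\sigma^k\ge\mu^k(q/\Phi)^{k/2}/C$, we obtain $\EE Q_3\le C(q\Phi)^{-1/2}$ and, with the required probability,
$$|Q_k-\EE Q_k|\le CL^{3e_H}q^{1-k/2}\Phi^{(1-k)/2}.$$
For $k=2$ and $k=3$ these bounds give the remaining two inequalities. \qed

\end{document}
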